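\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\calN}{\mathcal N}
\newcommand{\calG}{\mathcal G}
\newcommand{\calU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
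\newcommand{\Om}[1]{\Omega^{#1}_{R_{\bbW}/K}}

\begin{document}

\title[K\"ahler Differential Algebras for General Fat Points]
{Hilbert Functions of K\"ahler Differential Algebras
for General Fat Point Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a fat point scheme $\bbW$ in $\bbP^n$ over a field of characteristic
zero, we bound the Hilbert function of every module $\Om{m}$ of K\"ahler
differential $m$-forms from below. We prove that the bound is attained, for
all $m$ and in all degrees, if the support is general and the number of
points exceeds a polynomial in the largest multiplicity. This gives closed
formulas for the Hilbert function of the whole K\"ahler differential algebra
and for the regularity indices. The main step is a maximal rank theorem for
closed differential forms.
\end{abstract}

\maketitle

\section{Introduction}

Following the work of de Dominicis and Kreuzer~\cite{DK} on sets of points,
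Kreuzer, Linh and Long~\cite{KLL2} investigated the K\"ahler differential
algebra $\bigoplus_m\Om{m}$ of a fat point scheme
$\bbW=m_1P_1+\cdots+m_sP_s$ in~$\bbP^n$. Let
$\bbY=(m_1-1)P_1+\cdots+(m_s-1)P_s$. They proved that the Hilbert polynomial
of $\Om{n+1}$ is $\deg(\bbY)$ if $\bbW$ is equimultiple
\cite[Theorem~8.3]{KLL2}, and they pointed out the lack of a formula for the
Hilbert function. In~\cite{KLL3} they removed the hypothesis on the
multiplicities, and in~\cite{KLL4} they found the Hilbert polynomials of all
modules $\Om{m}$, together with bounds for their regularity indices.

These theorems describe large degrees. For $m=1$, the entire Hilbert function
can be expressed by Hilbert functions of fat point schemes~\cite{KLL1}. For
$m\ge2$, the formulas in~\cite{KLL2} need a special support, contained in a
hyperplane or a conic. Here we determine the Hilbert functions for all $m$ at
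the opposite extreme, where the support consists of many general points. The
following case shows what happens before the Hilbert polynomial is reached.

\begin{exam}[See Corollary~\ref{cor:top}]
Let $\bbW$ consist of $s$ general double points in~$\bbP^2$, where $s$ is
large. For every $i\ge0$ we have
\[
\HF_{\Om{3}}(i+3)=\min\Big\{\tbinom{i+2}{2},\;
\max\{\,s,\ 9s-(i+2)(i+4)\,\}\Big\}.
\]
So this function climbs to about $3s$ and then descends to the Hilbert
polynomial~$s$. Its regularity index is asymptotic to $\sqrt{8s}$, while the
bound in \cite[Proposition~6.2(a)]{KLL2} is asymptotic to $\sqrt{12s}$.
\end{exam}

The paper is organized as follows. In Section~2 we express the Hilbert function
of $\Om{m}$ by the ranks of the maps which evaluate closed forms on~$\bbW$.
Put $\ell_p(\mu)=\frac{\mu}{\mu+p-1}\binom{n}{p-1}\binom{\mu+n}{n}$ for
$\mu\ge1$ and $\ell_p(\mu)=0$ otherwise, and let
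\[
e_p(t)=\tbinom{n+1}{p}\HF_\bbW(t-p)-
\min\Big\{\ell_p(t-p+1),\ \sum_{i=1}^s\ell_p(m_i)\Big\}
\qquad(1\le p\le n).
\]
With $e_0=\HF_\bbW$ and $e_{n+1}=0$, every fat point scheme satisfies
\begin{equation}\label{eq:bound}
\HF_{\Om{m}}(t)\;\ge\; e_{m-1}(t)+e_m(t)\qquad(1\le m\le n+1,\ t\ge1),
\end{equation}
with equality for $t\gg0$ (see Prop.~\ref{prop:bound}). This recovers the
Hilbert polynomials mentioned above.

Our main result, Theorem~\ref{thm:main}, says that \emph{\eqref{eq:bound} is
an equality for all $m$ and all $t\ge1$ if $n\ge2$, the points are general,
all multiplicities are at most $\nu$, and $s\ge c\,\nu^{13n}$}. Here $c$
depends only on~$n$. The function $\HF_\bbW$ is then the expected one, so the
formula is fully explicit. For any number of general points, equality holds in
all degrees $t\ge c\,\nu^{13}$.

For $m=1$, this is an effective form of the asymptotic theorem of Alexander
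and Hirschowitz~\cite{AH} in~$\bbP^n$. For larger $m$ we have to interpolate
sections $\eta$ of the bundles $\Omega^{q}_{\bbP^n}(t)$, as Hirschowitz and
Simpson~\cite{HS} did for simple points. However, our conditions involve both
$\eta$ and $d\eta$, and for $0<q<n$ they are not given by vanishing on a
subscheme. We do not use the Horace method. In Section~3 we adapt an argument
of \AA dlandsvik~\cite{Ad}, Nenashev~\cite{Ne}, and Taveira Blomenhofer and
Casarotti~\cite{BC}, which gives maximal rank unless the number of conditions
is close to the dimension. Then we use Rado's theorem on transversals to cover
the remaining range, provided that there are two collisions of the points which
differ in exactly one linear condition. Such collisions are constructed in
Section~4.

Section~5 contains the proof of the main theorem. In Section~6 we compute the
regularity indices exactly (see Cor.~\ref{cor:ri}) and show that the two
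thresholds must grow at least like $\nu$ and $\nu^n$. We do not reach these
orders of growth, and we close with the conjecture that they are the true ones.

\section{Closed Forms and a Lower Bound for the Hilbert Function}

Let $K$ be a field of characteristic zero. As Hilbert functions are unaffected
by field extensions, we take $K$ algebraically closed. We fix $n\ge2$.
\emph{All constants implied by the symbol $O(\cdot)$ depend only on~$n$.}
Let $S=K[X_0,\dots,X_n]$, and let $\wp_P\subseteq S$ be the ideal of a
point~$P$. The fat point scheme $\bbW=m_1P_1+\cdots+m_sP_s$ has the ideal
$I_\bbW=\bigcap_i\wp_{P_i}^{m_i}$ and the coordinate ring $R_\bbW=S/I_\bbW$,
whose Hilbert function and regularity index are denoted by $\HF_\bbW$
and~$r_\bbW$. We grade forms by $\deg(X_i)=\deg(dX_i)=1$ and recall that
\[
\Om{m}=\Omega^m_{S/K}\big/
\big(I_\bbW\Omega^m_{S/K}+dI_\bbW\wedge\Omega^{m-1}_{S/K}\big).
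\]

Let $\gamma$ be contraction with the Euler derivation. On forms of degree $t$
over $S$ or over $R_\bbW$, the map $\gamma d+d\gamma$ is multiplication by~$t$
(see the proof of \cite[Proposition~2.4]{KLL2}). Hence both de Rham complexes
are exact in every degree $t\ge1$.

\begin{defn}
Let $t\ge1$ and $0\le p\le n+1$. By $Z^p_t\subseteq(\Omega^p_{S/K})_t$ we
denote the space of {\bf closed $p$-forms} of degree~$t$. The canonical map
\[
\ev^p_t:\ Z^p_t\longrightarrow(\Omega^p_{S/K}/I_\bbW\Omega^p_{S/K})_t
\]
is called the {\bf evaluation map} of~$\bbW$. The numbers $\ell_p(\mu)$ and
$e_p(t)$ are defined as in the introduction, and for $p\ge1$ we put
$\lambda_p=\sum_{i=1}^s\ell_p(m_i)$.
\end{defn}

For $1\le p\le n+1$ and $t\ge p$, the space $Z^p_t$ is the Schur module of the
hook $(t-p+1,1^{p-1})$. Thus it is an irreducible representation of
$\GL_{n+1}(K)$ of dimension
\begin{equation}\label{eq:dimZ}
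\dim_K Z^p_t=\tbinom{t-1}{p-1}\tbinom{t+n+1-p}{t}=\ell_p(t-p+1)
\end{equation}
(see \cite[Lecture~6]{FH}).

Next we pass to affine coordinates $x_i=X_i/X_0$. Let $A=K[x_1,\dots,x_n]$ and
$\Omega^q=\Omega^q_{A/K}$, let $\fm_a$ be the ideal of a point $a\in K^n$, and
let $\fm=\fm_0$. We shall use the following standard fact.
\begin{itemize}
\item[(H)] For distinct points $a_1,\dots,a_r$, every class in
$A/\bigcap_i\fm_{a_i}^{k_i}$ is represented by a polynomial of degree less than
$\sum_i k_i$.
\end{itemize}

\begin{lem}\label{lem:local}
Let $1\le p\le n$, let $q=p-1$, and let $\mu,t\ge1$. For $a\in K^n$, put
\[
\calN_a=\{\eta\in\Omega^q\mid
\eta\in\fm_a^\mu\Omega^q,\ d\eta\in\fm_a^\mu\Omega^{q+1}\}.
\]
\begin{enumerate}
\item The set $\calN_a$ is an $A$-submodule of $\Omega^q$ of colength
$\ell_p(\mu)$. The module $\calN_0$ is the direct sum of $\fm^{\mu+1}\Omega^q$
and the space of closed $q$-forms whose coefficients are homogeneous of
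degree~$\mu$.
\item The map $\varphi:Z^p_t\to\Omega^q$ given by
$\varphi(\omega)=\gamma(\omega)|_{X_0=1}$ is injective, and its image contains
all forms with coefficients of degree $\le t-p$.
\item For $P=(1:a)$ and $\omega\in Z^p_t$, we have
$\omega\in\wp_P^\mu\Omega^p_{S/K}$ if and only if $\varphi(\omega)\in\calN_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)\ The product rule shows that $\calN_a$ is a submodule, and the description
of $\calN_0$ follows from the definition. Its colength is
$\binom nq\binom{\mu+n-1}{n}$ plus the dimension of the space of exact
$p$-forms of degree $\mu+q$ in $n$ variables. By~\eqref{eq:dimZ}, this sum is
\[
\tbinom{n}{p-1}\tbinom{\mu+n-1}{n}+\tbinom{\mu+p-2}{p-1}\tbinom{\mu+n-1}{\mu+p-1}
=\tbinom{n}{p-1}\tbinom{\mu+n-1}{n}\big(1+\tfrac{n-p+1}{\mu+p-1}\big)
=\ell_p(\mu).
\]

(b), (c)\ Let $\eta=\varphi(\omega)$. Since $\gamma(\omega)$ has degree $t$ and
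is killed by~$\gamma$, we have $\gamma(\omega)=X_0^t\eta$ in the coordinates
$X_0,x_1,\dots,x_n$. Hence
\[
t\,\omega=d(X_0^t\eta)=tX_0^{t-1}dX_0\wedge\eta+X_0^t\,d\eta .
\]
This gives the injectivity. It also gives (c), because $\wp_P^\mu$ is primary
and $X_0\notin\wp_P$. If $\eta$ is any form with coefficients of degree
$\le t-p$, then $X_0^t\eta$ is a polynomial form in $X_0,\dots,X_n$, and
$\varphi$ maps $\frac1t d(X_0^t\eta)$ to~$\eta$.
\end{proof}

By this lemma, we have $\rk(\ev^p_t)\le\min\{\ell_p(t-p+1),\lambda_p\}$ for
$1\le p\le n$. If equality holds, we say that $\ev^p_t$ has the
{\bf expected rank}.

\begin{prop}\label{prop:bound}
Every fat point scheme $\bbW$ in $\bbP^n$ satisfies~\eqref{eq:bound}. Equality
holds if and only if $\ev^p_t$ has the expected rank for all
$p\in\{m-1,m\}\cap\{1,\dots,n\}$. This is the case for
$t\ge n+\sum_{i}(m_i+1)$.
\end{prop}

\begin{proof}
Let $C_p=(\Om{p}/d\Om{p-1})_t$, where $C_0=(R_\bbW)_t$. The exactness of the de
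Rham complex yields $\HF_{\Om{m}}(t)=\dim_K C_{m-1}+\dim_K C_m$. Since
$dF\wedge\omega=d(F\omega)-F\,d\omega$, the space $C_p$ is the cokernel of
$\ev^p_t$. Therefore
\[
\dim_K C_p=\tbinom{n+1}{p}\HF_\bbW(t-p)-\rk(\ev^p_t),
\]
and $C_{n+1}=0$ because every $(n+1)$-form is closed. This proves the first two
claims. For the last one, choose coordinates such that $P_i=(1:a_i)$. By (H)
and Lemma~\ref{lem:local}(b), the space $Z^p_t$ maps onto
$\bigoplus_i\Omega^{p-1}/\fm_{a_i}^{m_i+1}\Omega^{p-1}$. Hence
$\rk(\ev^p_t)=\lambda_p$.
\end{proof}

For $\mu\ge1$ we have
$\ell_n(\mu)=(n+1)\binom{\mu+n-1}{n}-\binom{\mu+n-2}{n}$, and so
\begin{equation}\label{eq:lambdan}
\lambda_n=(n+1)\deg(\bbW)-\deg(\bbY).
\end{equation}
Thus the proposition contains the result of \cite{KLL2,KLL3} that $\Om{n+1}$
has the Hilbert polynomial $\deg(\bbY)$.

\begin{exam}
Let $\bbW$ consist of four simple points which span~$\bbP^3$. Then
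$(\lambda_1,\lambda_2,\lambda_3)=(16,24,16)$, and the only non-zero values of
$e_1,e_2,e_3$ are $e_1(2)=6$, $e_2(3)=4$ and $e_3(4)=1$. Comparing with
\cite[Example~7.3]{KLL2}, we see that \eqref{eq:bound} is an equality for all
$m$ and~$t$.
\end{exam}

\section{General Translates of Subspaces}

In this section $E$ is an irreducible rational representation of
$G=\GL_{n+1}(K)$. Given a list $\calU=(U_1,\dots,U_h)$ of subspaces of~$E$,
possibly with repetitions, we put $\sigma(\calU)=\sum_i\dim U_i$, and we let
$\rk(\calU)$ be the dimension of $\sum_i g_iU_i$ for general
$(g_1,\dots,g_h)\in G^h$. This is the largest dimension of any such sum.

Our first lemma is a variant of the Stationarity Lemma of~\cite{BC} which
allows several kinds of subspaces. The proof follows the same idea.

\begin{lem}\label{lem:stat}
Suppose that $\calU$ has at most $r$ distinct members, all of dimension at most
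$L$, where $r,L\ge1$.
\begin{enumerate}
\item If $\sigma(\calU)\le\dim E-rL^2$, then $\rk(\calU)=\sigma(\calU)$.
\item If $\sigma(\calU)>\dim E+rL^2$, then $\rk(\calU)=\dim E$.
\end{enumerate}
\end{lem}

\begin{proof}
We first prove the following claim. \emph{If $\rk(\calU)<\sigma(\calU)$, then
appending $L-1$ copies of each distinct member of $\calU$ gives a list of rank
$\dim E$.}

By assumption, there is a member $U$ whose general translate meets the sum of
general translates of the other members non-trivially. Let $\calU_j$ consist of
these other members and $j$ further copies of each distinct member of~$\calU$.
Let $a_j$ be the dimension of the intersection of a general translate of $U$
with the sum of general translates of the members of~$\calU_j$. From
$1\le a_0\le\cdots\le a_L\le L$ we get $a_j=a_{j+1}$ for some $j\le L-1$. Write
$\calU_j=(V_1,\dots,V_k)$ and consider the rational map
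\[
\Phi(g,g_1,\dots,g_k)=gU\cap(g_1V_1+\cdots+g_kV_k)
\]
to the Grassmannian of $a_j$-dimensional subspaces of~$E$. For a further
general element $g_i'$, the space $gU\cap(g_1V_1+\cdots+g_kV_k+g_i'V_i)$ has
dimension at most $a_{j+1}=a_j$. It contains the value of $\Phi$ both before
and after $g_i$ is replaced by~$g_i'$. Hence these values agree, and $\Phi$
depends only on~$g$. As $\Phi$ is equivariant, we have $\Phi=g\Phi_0$ for a
fixed subspace $\Phi_0\ne0$. So, for general $g_1,\dots,g_k$, the sum
$\sum_i g_iV_i$ contains $g\Phi_0$ for general $g$, and thus for all~$g$. Since
$E$ is irreducible, this sum is $E$, and the claim follows.

(a)\ If $\rk(\calU)<\sigma(\calU)$, the claim yields
$\dim E\le\sigma(\calU)+r(L-1)L<\dim E$, which is absurd.

(b)\ Delete $L$ copies of each distinct member, or all copies if there are
fewer. The remaining list $\calU'$ satisfies
$\sigma(\calU')>\dim E\ge\rk(\calU')$, and $L$ copies of each of its members
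have been deleted. Now apply the claim to~$\calU'$.
\end{proof}

\begin{defn}
Two subspaces of a vector space are called {\bf adjacent} if their intersection
has codimension one in each of them.
\end{defn}

A pair of adjacent subspaces suffices to close the gap between (a) and~(b).
We use Rado's theorem~\cite{Ra} in the following form (see
\cite[Section~11.2]{Ox}). If $F_1,\dots,F_M$ are non-empty finite sets of
vectors, then
\begin{equation}\label{eq:rado}
\max_{v_i\in F_i}\ \dim\langle v_1,\dots,v_M\rangle_K
=\min_{B\subseteq\{1,\dots,M\}}
\Big(\dim\big\langle{\textstyle\bigcup_{i\in B}F_i}\big\rangle_K+M-|B|\Big).
\end{equation}

\begin{prop}\label{prop:rado}
Let $T,T'\subseteq E$ be adjacent, and let $\calU$ be a list with at most $r-2$
distinct members. Suppose that these members and $T+T'$ have dimension at
most~$L$, and let $M=6rL^2$. Then there are $T_1,\dots,T_M\in\{T,T'\}$ such that
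\[
\rk(\calU,T_1,\dots,T_M)=\min\{\,\sigma(\calU)+M\dim T,\ \dim E\,\}.
\]
\end{prop}

\begin{proof}
Put $C=rL^2$ and $\sigma=\sigma(\calU)+M\dim T$. If $|\sigma-\dim E|>C$, we
take $T_i=T$ for all $i$ and use Lemma~\ref{lem:stat}. So assume that
$|\sigma-\dim E|\le C$.

Let $T_-=T\cap T'$ and $T_+=T+T'$. Let $V$ be the sum of general translates of
the members of~$\calU$, and let $g_1,\dots,g_M\in G$ be general. For
$B\subseteq\{1,\dots,M\}$, put
\[
V_B=V+\sum_{i\in B}g_iT_++\sum_{i\notin B}g_iT_- .
\]
The dimensions of all translates in this sum add up to $\sigma-6C+2|B|$. Hence
Lemma~\ref{lem:stat} gives $\dim V_B=\sigma-M+2|B|$ for $|B|\le2C$, and $V_B=E$
for $|B|>4C$. If $2C<|B|\le4C$, then $B$ has a subset with $2C$ elements, and
so $\dim(V_B/V_\emptyset)\ge4C\ge|B|$. In all cases we obtain
\[
\dim(V_B/V_\emptyset)\ge\min\{\,|B|,\ \dim(E/V_\emptyset)\,\}.
\]

Write $T=T_-\oplus Kv$ and $T'=T_-\oplus Kv'$, and let $F_i$ consist of the
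classes of $g_iv$ and $g_iv'$ in $E/V_\emptyset$. Then $\bigcup_{i\in B}F_i$
spans $V_B/V_\emptyset$. By~\eqref{eq:rado}, we can pick one vector from each
$F_i$ so that the span has dimension $\min\{M,\dim(E/V_\emptyset)\}$. Choose
$T_i$ accordingly. Since $\dim V_\emptyset=\sigma-M$, the space
$V+\sum_i g_iT_i$ has dimension $\min\{\sigma,\dim E\}$.
\end{proof}

\section{Two Adjacent Collisions of Fat Points}

In this section we fix $\mu\ge1$ and $0\le q\le n-1$, and we write
$\ell=\ell_{q+1}(\mu)$. For a finite set $\Gamma\subseteq K^n$, the module
$\calN(\Gamma)=\bigcap_{a\in\Gamma}\calN_a$ has colength $|\Gamma|\,\ell$
in~$\Omega^q$. Similarly, for a monomial ideal $I$ of finite colength, we let
$I(\Gamma)$ be the intersection of its translates to the points of~$\Gamma$.

We shall grade $A$ and $\Omega^q$ by positive integer weights
$\deg(x_i)=\deg(dx_i)=w_i$. The {\bf degree form} $\DF(\eta)$ of $\eta\ne0$ is
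its homogeneous component of highest degree. For a subspace $\calN$, we denote
by $\DF(\calN)$ the span of the degree forms of its elements, and by
$\calN_{\le k}$ the space of its elements of degree at most~$k$. We have
$\dim\calN_{\le k}=\dim\DF(\calN)_{\le k}$ for all~$k$. In particular, $\DF$
preserves finite codimensions. Geometrically, $\DF(\calN(\Gamma))$ is the limit
of $\calN(\Gamma)$ when $\Gamma$ is contracted to the origin with these
weights. Our goal is to find two adjacent limits of this kind.

We begin with a monomial model of~$\calN_0$. In the following, $J$ ranges over
the $q$-element subsets of $\{1,\dots,n\}$, and $dx_J$ is the corresponding
basis element of~$\Omega^q$. Put
\[
I_J=\langle x_1,\dots,x_{\max J}\rangle^\mu+\fm^{\mu+1},
\]
where $I_\emptyset=\fm^{\mu+1}$. We write $J'\prec J$ if $J'$ is obtained from
$J$ by replacing $\max J$ with a smaller index not in~$J$.

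\begin{lem}\label{lem:model}
\begin{enumerate}
\item For every $f\in I_J$, the module $\calN_0$ contains a form
$f\,dx_J+\sum_{J'\prec J}f_{J'}\,dx_{J'}$.
\item We have $\sum_J\dim_K(A/I_J)=\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For $q=0$ we have $\calN_0=\fm^{\mu+1}$, and both claims hold. Let $q\ge1$.

(a)\ If $f\in\fm^{\mu+1}$, then $f\,dx_J\in\calN_0$. So let $k=\max J$, and let
$f\in K[x_1,\dots,x_k]$ be homogeneous of ordinary degree~$\mu$. Choose a
homogeneous $F\in K[x_1,\dots,x_k]$ with $\partial F/\partial x_k=f$. Up to
sign, the closed form $d(F\,dx_{J\setminus\{k\}})$ has the required shape.

(b)\ Let $f$ run through the monomials of degree $\mu$ in
$x_1,\dots,x_{\max J}$, for all~$J$. The closed forms found in (a) are linearly
independent, since $J'\prec J$ implies $\max J'<\max J$. By
Lemma~\ref{lem:local}(a), it suffices to show that their span contains every
closed form $\eta=\sum_Jf_J\,dx_J\ne0$ with homogeneous coefficients of
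degree~$\mu$. Let $k$ be the largest index such that $dx_k$ occurs in~$\eta$.
For $i>k$ and $J\subseteq\{1,\dots,k\}$, the coefficient of $dx_i\wedge dx_J$
in $d\eta$ is $\partial f_J/\partial x_i$. Hence all $f_J$ lie in
$K[x_1,\dots,x_k]$. Subtracting forms from (a), we can therefore remove all
terms involving $dx_k$, and we conclude by induction on~$k$.
\end{proof}

Next we solve our problem for the monomial model. The addition of staircases in
the proof is the one familiar from the frontal collisions of
Hirschowitz~\cite{Hi}.

\begin{lem}\label{lem:planar}
There are weights $w_i\in\{1,2,4,5\}$ and sets $\Delta,\Delta'\subseteq K^n$
with $|\Delta|=|\Delta'|\le\mu+3$ such that $\bigoplus_J\DF(I_J(\Delta))$ and
$\bigoplus_J\DF(I_J(\Delta'))$ are adjacent in $\bigoplus_JA$.
\end{lem}

\begin{proof}
We choose two variables $u,v$ and two integers $e,w$ as follows:
\[
\begin{array}{l|cccc}
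 & u & v & e & w\\ \hline
q=0 & x_1 & x_2 & \mu+1 & 2\\
q\ge1,\ \mu\ge2 & x_{q+1} & x_q & \mu & 4\\
q\ge1,\ \mu=1 & x_{q+1} & x_q & 1 & 5
\end{array}
\]
The variable $v$ gets weight $w$, and all others get weight~$1$. Let $z$ be the
tuple of the variables different from $u$ and~$v$. In the plane $z=0$ with
coordinates $(u,v)$, we take
\[
\Delta=\{(0,0),\,(1,0),\,(2,1),\dots,(2,e)\},\qquad
\Delta'=\{(a,b+\psi(a))\mid(a,b)\in\Delta\}.
\]
Here $\psi\in K[u]$ is monic of degree~$w$. If $q\ge1$, we also require
$\psi'(0)=\psi'(1)=\psi'(2)=0$, which is possible because $w\ge4$.

\smallskip
\noindent{\bf Step 1: Reduction to the plane.}
Write $I_J=\bigoplus_\alpha z^\alpha\fa_{J,\alpha}$ with monomial ideals
$\fa_{J,\alpha}\subseteq K[u,v]$. Then
$\DF(I_J(\Delta))=\bigoplus_\alpha z^\alpha\DF(\fa_{J,\alpha}(\Delta))$, and
likewise for~$\Delta'$. We call the summand with $J=\{1,\dots,q\}$ and
$\alpha=0$ \emph{distinguished}. Let $\fn=\langle u,v\rangle$. Apart from the
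unit ideal, the following ideals $\fa_{J,\alpha}$ occur.
\begin{itemize}
\item For $q=0$, the distinguished one is $\fn^e$, and the others are $\fn^k$
with $k<e$.
\item For $q\ge1$, the distinguished one is $\langle v^e\rangle+\fn^{e+1}$, and
the others are $\fn^k$ with $k\le e$ or $\langle v^k\rangle+\fn^{k+1}$ with
$k<e$.
\end{itemize}
Let $\fa$ be one of these ideals. The substitution $v\mapsto v-\psi(u)$ carries
$\fa(\Delta)$ to $\fa(\Delta')$. This is clear for powers of~$\fn$. In the
other cases $\fa$ lies between two consecutive powers of $\fn$, and the
substitution has the identity as its differential at the points in question.

\smallskip
\noindent{\bf Step 2: Lexicographic leading terms.}
Write $\fa=\bigoplus_{b\ge0}u^{h(b)}v^bK[u]$, and put
\[
H(b)=2h(b)+h(\lfloor b/e\rfloor),\qquad
\fb=\bigoplus_{b\ge0}u^{H(b)}v^bK[u].
\]
We claim that $\fb$ is the leading term ideal of $\fa(\Delta)$ for the
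lexicographic order with $v>u$. Given $b$, let $\beta=\lfloor b/e\rfloor$. By
the Chinese Remainder Theorem there is $F\in K[u][v]$, monic of degree $b$
in~$v$, which is congruent to $v^b$ modulo $u^{h(0)}(u-1)^{h(0)}$ and to
$v^{b-e\beta}\prod_{i=1}^e(v-i)^\beta$ modulo $(u-2)^{h(0)}$. Then
$u^{h(b)}(u-1)^{h(b)}(u-2)^{h(\beta)}F$ lies in $\fa(\Delta)$ and has the
leading term $u^{H(b)}v^b$. Both $\fb$ and $\fa(\Delta)$ have colength
$(e+2)\sum_bh(b)$, so the claim follows. The substitution in Step~1 preserves
leading terms. Hence $\fb$ is also the leading term ideal of $\fa(\Delta')$.

\smallskip
\noindent{\bf Step 3: Degree forms.}
For $b\ge1$, let $j(b)=h(b-1)-h(b)$ and $\tilde\jmath(b)=H(b-1)-H(b)$. Then
$\tilde\jmath(b)=2j(b)+j(b/e)$, where the last term is omitted if $e\nmid b$.
For $\fa=\fn^k$, the non-zero values of $j$ are $j(1)=\cdots=j(k)=1$. For
$\fa=\langle v^k\rangle+\fn^{k+1}$ they are the same, except that $j(k)=2$.
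Going through the three rows of the table, we find the following.
\begin{itemize}
\item If $\fa$ is not distinguished, then $\tilde\jmath(b)\le w$ for all~$b$.
\item If $\fa$ is distinguished, then $\tilde\jmath(b)\le w$ for $b<e$,
$\tilde\jmath(e)=w+1$, and $\tilde\jmath(b)<w$ for $b>e$.
\end{itemize}
For monomials $y=u^av^b\in\fb$ and $y'=u^{a'}v^{b'}\notin\fb$ with $b'\le b$,
we have $a'\le H(b')-1$, and therefore
\[
\deg(y')-\deg(y)\le-1-(a-H(b))+\sum_{b'<i\le b}(\tilde\jmath(i)-w).
\]
The right-hand side is negative, unless $\fa$ is distinguished and $y$ is the
monomial $y_0=u^{H(e)}v^e$. In that case it is at most zero.

By Step~2, for every monomial $y\in\fb$ there is an element
$f_y\in\fa(\Delta)$ such that $f_y-y$ is a linear combination of
lexicographically smaller monomials outside~$\fb$. We have just seen that
$\DF(f_y)=y$, with the single exception that $\DF(f_{y_0})$ is $y_0$ plus a
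combination of monomials outside~$\fb$. Comparing colengths, we see that these
degree forms span $\DF(\fa(\Delta))$. The same reasoning applies to~$\Delta'$.
Hence $\DF(\fa(\Delta))=\fb=\DF(\fa(\Delta'))$ if $\fa$ is not distinguished.

If $\fa$ is distinguished, both spaces contain the span $\fb_-$ of the
monomials of $\fb$ other than $y_0$ as a subspace of codimension one. It
remains to show that they differ. Let $f=\DF(f_{y_0})$, so that
$\DF(\fa(\Delta))=\fb_-\oplus Kf$. By Step~1, we have
$f(u,v-u^w)\in\DF(\fa(\Delta'))$. In the difference $f(u,v-u^w)-f(u,v)$, the
monomial $y_0$ has coefficient~$0$, while $u^{H(e)+w}v^{e-1}$ has
coefficient~$-e$. The latter monomial is not in $\fb$, as $H(e-1)=H(e)+w+1$.
So the difference does not lie in $\fb_-\oplus Kf$, and the proof is complete.
\end{proof}

To return from the monomial model to the modules $\calN_a$, we add many points
on hyperplanes parallel to the coordinate hyperplanes. They push the components
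$dx_J$ into widely separated degrees.

\begin{prop}\label{prop:collide}
For the weights of Lemma~\ref{lem:planar}, there are sets
$\Gamma,\Gamma'\subseteq K^n$ with $|\Gamma|=|\Gamma'|=O(\mu^{3n})$ and an
integer $k=O(\mu^4)$ such that $\DF(\calN(\Gamma))$ and $\DF(\calN(\Gamma'))$
are adjacent and contain $\fm^k\Omega^q$.
\end{prop}

\begin{proof}
Let $\Delta,\Delta'$ be as in Lemma~\ref{lem:planar}, and let
$D=5(\mu+1)(\mu+3)$. By~(H), polynomials of weighted degree at most $D$ can
take any prescribed classes modulo the ideals $\fm_a^{\mu+1}$ with
$a\in\Delta$. The same holds for~$\Delta'$.

Define positive integers $\kappa_i$ by $w_i(\kappa_i-1)=20D(n-i)$. Choose monic
polynomials $h_i\in K[x_i]$ of ordinary degree $\kappa_i$ which have simple
roots and vanish at no point of $\Delta\cup\Delta'$. Put
\[
g_J=\prod_{i\in J}h_i^{\mu}\prod_{i\notin J}h_i^{\mu+1}\,dx_J,\qquad
\calG=\bigoplus_JA\,g_J,\qquad D'=D+\max_J\deg(g_J).
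\]
We have $\deg(g_J)=(\mu+1)\sum_iw_i\kappa_i-\sum_{i\in J}w_i(\kappa_i-1)$.
Hence $D'=O(\mu^3)$ and
\begin{equation}\label{eq:gap}
\deg(g_J)>\deg(g_{J'})+D\qquad\text{for }J'\prec J.
\end{equation}
The coefficient of $g_J$ is a unit at each point of~$\Delta$. Thus the map
\begin{equation}\label{eq:onto}
\calG_{\le D'}\longrightarrow\Omega^q/\calN(\Delta)\quad\text{is surjective.}
\end{equation}

\smallskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:split}
\DF(\calG\cap\calN(\Delta))=\bigoplus_J\DF(I_J(\Delta))\cdot\DF(g_J).
\end{equation}
Let $0\ne f\in I_J(\Delta)$. At each point of $\Delta$, we apply
Lemma~\ref{lem:model}(a) to the coefficient of $fg_J$. Interpolating, we find
polynomials $f_{J'}$ of degree at most $D$ such that
$fg_J+\sum_{J'\prec J}f_{J'}g_{J'}$ lies in $\calN(\Delta)$. By~\eqref{eq:gap},
its degree form is $\DF(f)\DF(g_J)$. So the left-hand side of~\eqref{eq:split}
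contains the right-hand side. Both have codimension $|\Delta|\,\ell$ in
$\DF(\calG)=\bigoplus_JA\DF(g_J)$, by~\eqref{eq:onto} and
Lemma~\ref{lem:model}(b). This proves~\eqref{eq:split}.

The same holds for~$\Delta'$. Hence $\DF(\calG\cap\calN(\Delta))$ and
$\DF(\calG\cap\calN(\Delta'))$ are adjacent. By~\eqref{eq:onto} and its
analogue for $\Delta'$, both agree with $\DF(\calG)$ in degrees $>D'$.

\smallskip
\noindent{\bf Step 2.}
Choose a set $\Lambda\subseteq K$ with $D'<|\Lambda|=O(\mu^3)$ which contains
the roots of all $h_i$ and the coordinates of all points of
$\Delta\cup\Delta'$. Let
\[
\Theta=\{a\in\Lambda^n\mid h_i(a_i)=0\text{ for some }i\}.
\]
We claim that $\calG\subseteq\calN(\Theta)$ and
$\calN(\Theta)_{\le D'}=\calG_{\le D'}$.

For $f\in A$ and every $i$, both $fg_J$ and $d(fg_J)$ are divisible
by~$h_i^\mu$, since $d(fg_J)$ involves no derivative with respect to $x_i$ when
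$i\in J$. This gives the inclusion. Now let
$\eta=\sum_Jf_J\,dx_J\in\calN(\Theta)_{\le D'}$, and let $\xi$ be a root
of~$h_i$. The coefficients of $\eta$ and $d\eta$ have degree less than
$|\Lambda|$ in each variable, and they vanish to order $\mu$ on the grid
$\Lambda^n\cap\{x_i=\xi\}$. Hence they are divisible by $(x_i-\xi)^\mu$. For
$i\notin J$, the coefficient of $dx_i\wedge dx_J$ in $d\eta$ is
$\partial f_J/\partial x_i$ plus derivatives of coefficients of $\eta$ with
respect to other variables. So $(x_i-\xi)^\mu$ divides
$\partial f_J/\partial x_i$ as well, and $(x_i-\xi)^{\mu+1}$ divides~$f_J$.
Thus $\eta\in\calG$.

\smallskip
\noindent{\bf Step 3.}
Let $\Gamma=\Theta\cup\Delta$ and $\Gamma'=\Theta\cup\Delta'$. These are
disjoint unions inside $\Lambda^n$, so $|\Gamma|=|\Gamma'|=O(\mu^{3n})$. By
Step~2, the module $\DF(\calN(\Gamma))$ agrees with
$\DF(\calG\cap\calN(\Delta))$ in degrees $\le D'$. By~\eqref{eq:onto}, the
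space $\calN(\Gamma)_{\le i}$ has the same codimension $|\Delta|\,\ell$ in
$\calN(\Theta)_{\le i}$ for all $i\ge D'$. Hence $\DF(\calN(\Gamma))$ agrees
with $\DF(\calN(\Theta))$ in degrees $>D'$. The corresponding statements hold
for~$\Gamma'$, and so Step~1 shows that $\DF(\calN(\Gamma))$ and
$\DF(\calN(\Gamma'))$ are adjacent.

Finally, $\calN(\Gamma)$ and $\calN(\Gamma')$ contain
$\prod_{\xi\in\Lambda}(x_i-\xi)^{\mu+1}\Omega^q$ for every~$i$. Therefore we
may take $k=n(\mu+1)|\Lambda|$.
\end{proof}

\section{The Hilbert Function of $\Om{m}$ for a General Fat Point
Scheme $\bbW$}

We now combine the last two sections to get a maximal rank theorem for closed
forms. The word ``general'' refers to a dense open subset of $(\bbP^n)^s$.

\begin{thm}\label{thm:rank}
For every $\nu\ge1$ there is an integer $t_0=O(\nu^{13})$ with the following
property. Let $s\ge1$, let $1\le m_1,\dots,m_s\le\nu$, let $1\le p\le n$, and
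let $t\ge t_0$. If $P_1,\dots,P_s$ are general, then the evaluation map
$\ev^p_t$ of $\bbW=\sum_im_iP_i$ has the expected rank.
\end{thm}

\begin{proof}
Let $q=p-1$. For each $\mu\le\nu$, we apply Proposition~\ref{prop:collide}. Let
$N=O(\nu^{3n})$ be a common bound for the cardinalities of the sets it provides,
and let $k=O(\nu^4)$ be a common bound for its exponents, with $k\ge\nu$. We
assume $t\ge k+n$ and put
\[
r=\nu+2,\qquad L=N\ell_p(\nu)+1=O(\nu^{4n}),\qquad M=6rL^2=O(\nu^{8n+1}).
\]

The dual space $E$ of $Z^p_t$ is an irreducible representation of
$G=\GL_{n+1}(K)$. Let $U_\mu\subseteq E$ be the annihilator of
$Z^p_t\cap\wp_P^\mu\Omega^p_{S/K}$, where $P=(1:0:\cdots:0)$. By
Lemma~\ref{lem:local}, we have $\dim U_\mu=\ell_p(\mu)\le\ell_p(\nu)$ for
$\mu\le\nu$. The translates of $U_\mu$ are the corresponding annihilators at the
other points of~$\bbP^n$. For general points we therefore have
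\[
\rk(\ev^p_t)=\rk(U_{m_1},\dots,U_{m_s}),
\]
and we must show that this is $\min\{\lambda_p,\dim E\}$.

\smallskip
\noindent{\bf Case (a):} Suppose that $s<\nu MN$. Then
$\lambda_p+rL^2=O(\nu^{12n+2})=O(\nu^{13n})$, while
$\dim E=\ell_p(t-p+1)\ge n^{-n-1}t^n$. For a suitable $t_0=O(\nu^{13})$, the
claim follows from Lemma~\ref{lem:stat}(a).

\smallskip
\noindent{\bf Case (b):} Suppose that $s\ge\nu MN$. Then some multiplicity
$\mu$ occurs at least $MN$ times. Take the weights and the sets
$\Gamma,\Gamma'$ of Proposition~\ref{prop:collide} for this~$\mu$. We identify
$Z^p_t$ with its image $V\subseteq\Omega^q$ under~$\varphi$. Let
$T,T'\subseteq E$ be the annihilators of $V\cap\DF(\calN(\Gamma))$ and
$V\cap\DF(\calN(\Gamma'))$. By Lemma~\ref{lem:local}(b), the space $V$ maps
onto $\Omega^q/\fm^k\Omega^q$. Hence $T$ and $T'$ are adjacent subspaces of
dimension $|\Gamma|\,\ell_p(\mu)$, and $\dim(T+T')\le L$.

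Let $\tau\in K^\times$ act on $K^n$ by $\tau\cdot a=(\tau^{w_i}a_i)_i$. The
space $V$ is stable under this action. As $\tau\to0$, the subspaces
$V\cap\calN(\tau\cdot\Gamma)$ converge in the Grassmannian to
$\DF(V\cap\calN(\Gamma))$. This limit is contained in
$V\cap\DF(\calN(\Gamma))$ and has codimension at most $|\Gamma|\,\ell_p(\mu)$
in~$V$, so the two are equal. Dually, $T$ is a limit of sums of $|\Gamma|$
translates of~$U_\mu$. The same is true of~$T'$. By semicontinuity, the rank of
a list does not decrease when a member $T$ or $T'$ is replaced with $|\Gamma|$
copies of~$U_\mu$.

Let $\calU$ be obtained from $(U_{m_1},\dots,U_{m_s})$ by deleting $M|\Gamma|$
copies of~$U_\mu$. Then $\sigma(\calU)+M\dim T=\lambda_p$.
Proposition~\ref{prop:rado} provides $T_1,\dots,T_M\in\{T,T'\}$ with
\[
\rk(U_{m_1},\dots,U_{m_s})\ge\rk(\calU,T_1,\dots,T_M)
=\min\{\lambda_p,\dim E\}.
\]
The opposite inequality always holds.
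\end{proof}

Now we can prove our main result.

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a constant $c$ with the following property. Let
$\bbW=m_1P_1+\cdots+m_sP_s$ be a fat point scheme in $\bbP^n$ with general
support and multiplicities at most~$\nu$. Consider the equalities
\begin{align*}
\HF_\bbW(t)&=\min\big\{\tbinom{t+n}{n},\ \deg(\bbW)\big\},\\
\HF_{\Om{m}}(t)&=e_{m-1}(t)+e_m(t)\qquad\text{for }m=1,\dots,n+1.
\end{align*}
\begin{enumerate}
\item They hold for all $t\ge c\,\nu^{13}$.
\item If $s\ge c\,\nu^{13n}$, they hold for all $t\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
By (H) and Proposition~\ref{prop:bound}, the equalities hold for every support
if $t\ge n+\sum_i(m_i+1)$. So only finitely many degrees impose conditions on
the support, and we may treat one degree at a time. Let $t_0$ be as in
Theorem~\ref{thm:rank}.

(a)\ Let $t\ge t_0$. The second equality follows from Theorem~\ref{thm:rank}
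and Proposition~\ref{prop:bound}. For the first one, let $\bbW'$ be obtained
from $\bbW$ by omitting its simple points. The kernel of the evaluation map
$\ev^1_t$ of $\bbY$ is $\{dF\mid F\in(I_{\bbW'})_t\}$, and the number
$\lambda_1$ of $\bbY$ is $\deg(\bbW')$. Thus Theorem~\ref{thm:rank} gives
$\HF_{\bbW'}(t)=\min\{\binom{t+n}{n},\deg(\bbW')\}$. A general simple point
imposes one condition on any non-zero linear system, so the formula extends
to~$\bbW$.

(b)\ We may assume that $s\ge\binom{t_0+n}{n}$, since this number is
$O(\nu^{13n})$. Then $(I_\bbW)_t=0$ for $t\le t_0$. In these degrees the first
equality holds and all evaluation maps are injective. So they have the expected
rank, and Proposition~\ref{prop:bound} applies again.
\end{proof}

For $m=n+1$, we obtain the Hilbert function whose eventual value is given in
\cite[Theorem~8.3]{KLL2} and~\cite{KLL3}.

\begin{cor}\label{cor:top}
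In the setting of Theorem~\ref{thm:main}(b), let $b_i=\binom{i+n}{n}$. For
every $i\ge0$, we have
\[
\HF_{\Om{n+1}}(i+n+1)=\min\Big\{b_i,\ \max\big\{\deg(\bbY),\
b_i-(n+1)(b_{i+1}-\deg(\bbW))\big\}\Big\}.
\]
\end{cor}

\begin{proof}
The module $\Om{n+1}$ is the quotient of $S(-n-1)$ by the partial derivatives
of the elements of $I_\bbW$ (see \cite[Corollary~2.3]{KLL2}). So the left-hand
side is at most~$b_i$. If $\deg(\bbW)>b_{i+1}$, then $(I_\bbW)_{i+1}=0$ and both
sides equal~$b_i$. Otherwise we have $\HF_\bbW(i+1)=\deg(\bbW)$. By
\eqref{eq:lambdan} and $\ell_n(i+2)=(n+1)b_{i+1}-b_i$, the number $e_n(i+n+1)$
is then the maximum in the formula.
\end{proof}

\section{The Regularity Index of $\Om{m}$ and the Size of the Thresholds}

For $1\le p\le n+1$, let $t_p$ be the least integer $t$ with
$\ell_p(t-p+1)\ge\lambda_p$. These numbers turn out to give the regularity
indices.

\begin{cor}\label{cor:ri}
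In the setting of Theorem~\ref{thm:main}(b), and after enlarging $c$ if
necessary, we have
\[
\ri(\Om{1})=t_1\qquad\text{and}\qquad
\ri(\Om{m})=t_{m-1}\quad\text{for }2\le m\le n+1.
\]
In particular, if $m_1=\cdots=m_s=\nu$ is fixed and $s\to\infty$, then
\[
\ri(\Om{m})\sim
\Big(\frac{\nu(\nu+1)\cdots(\nu+n)}{\nu+m-2}\;s\Big)^{1/n}
\qquad\text{for }2\le m\le n+1.
\]
\end{cor}

\begin{proof}
First we show that $t_{p+1}<t_p$ for $1\le p\le n$. Let
$\beta=\binom np/\binom n{p-1}$. Since
$\ell_{p+1}(\mu)=\beta\,(1-\frac1{\mu+p})\,\ell_p(\mu)$, we have
$\lambda_{p+1}\le\beta\,(1-\frac{1}{\nu+n})\,\lambda_p$. On the other hand, for
$x=t_p-p+1$ we have $\ell_{p+1}(x-2)\ge\beta\,(1-O(1/x))\,\ell_p(x)$. From
$\ell_p(x)\ge\lambda_p\ge s\ge c\,\nu^{13n}$ we see that $x/\nu$ is as large as
we wish when $c$ is large. Hence $\ell_{p+1}(x-2)\ge\lambda_{p+1}$, which means
that $t_{p+1}\le t_p-1$.

We have $\lambda_{n+1}=\deg(\bbW)$ and $\ell_{n+1}(t-n)=\binom{t-1}{n}$, so
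$t_{n+1}=r_\bbW+n+1$. For $1\le p\le n$ and $t\ge t_p-1$, it follows that
\[
e_p(t)=\tbinom{n+1}{p}\deg(\bbW)-\min\{\ell_p(t-p+1),\lambda_p\}.
\]
Thus $e_p$ is constant from $t_p$ on and has a larger value at $t_p-1$.
Moreover, $e_{p+1}$ and $e_0$ are constant from $t_p-1$ on. Now the regularity
indices can be read off from Theorem~\ref{thm:main}. The last claim follows
from $\ell_p(x)\sim\binom{n}{p-1}x^n/n!$.
\end{proof}

In the equimultiple case, the bound of \cite[Proposition~6.2(a)]{KLL2} is
asymptotic to $t_1$ for every~$m$. For $m\ge3$, the true regularity index is
therefore smaller, with limiting ratio $(\nu/(\nu+m-2))^{1/n}$.

Our last example shows that neither threshold in Theorem~\ref{thm:main} can be
dropped.

\begin{exam}
Let $\bbW=\nu P_1+\nu P_2+P_3+\cdots+P_s$ and $t=2\nu$. The rank of $\ev^1_t$
is the number of conditions imposed on $S_t$ by the fattening
$(\nu+1)P_1+(\nu+1)P_2+2P_3+\cdots+2P_s$. This scheme has degree $\lambda_1$
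and meets the line $P_1P_2$ in a scheme of degree at least $t+2$. Hence
$\rk(\ev^1_t)<\lambda_1$. By Proposition~\ref{prop:bound}, the
inequality~\eqref{eq:bound} is strict for $m=1,2$ and every support, as long as
\[
\lambda_1=2\tbinom{\nu+n}{n}+(n+1)(s-2)\le\tbinom{2\nu+n}{n}.
\]
For large $\nu$, this allows $s$ to be as large as about
$(2^n-2)\nu^n/(n+1)!$.
\end{exam}

So the best exponent in Theorem~\ref{thm:main} lies between $1$ and~$13$. We
expect the lower value to be the right one.

\begin{conjecture}
Theorem~\ref{thm:main} remains true with $c\,\nu$ and $c\,\nu^n$ in place of
$c\,\nu^{13}$ and $c\,\nu^{13n}$.
\end{conjecture}

The method of this paper does not prove this. Already for $n=2$ and $m=1$, the
first part would imply Nagata's inequality for all sufficiently large numbers of
points of equal multiplicity, which was established only recently~\cite{OAI}.

\end{document}
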